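\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}\newcommand{\QQ}{\mathcal Q}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}\newcommand{\am}{\mathsf a}\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Everywhere blow-up of the gradient flow of fractional harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that the flow $\partial_tu+(-\Delta)^su\perp T_uN$ can blow up everywhere at once. For $n\ge3$, $\frac12<s<\frac n{n+2}$ and every finite $m$, we construct a closed $C^m$ manifold $N$ and a smooth solution on $\T^n\times[0,T)$ for which every point of $\T^n$ is singular at time $T$. No energy is lost at time $T$, and the scale-invariant energy tends to zero at almost every point. Thus the small-energy regularity theorem of the harmonic map heat flow fails for this flow, even for smooth initial data.
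\end{abstract}

\tableofcontents

\section{Introduction}

The heat flow of harmonic maps into a closed manifold $N\subset\R^\ell$,
\begin{equation}\label{hf}
\partial_tu-\Delta u\perp T_uN,
\end{equation}
goes back to Eells--Sampson \cite{ES}. Its solutions may become singular, but only on small sets. Struwe \cite{St88} found a monotonicity formula and deduced that small scale-invariant energy implies regularity. This led to the global weak solutions of Chen--Struwe \cite{CS}, whose singular set has finite $(n-2)$-dimensional measure at each time (Cheng \cite{Cheng}). Chen--Li--Lin \cite{CLL} and Feldman \cite{Fe} proved that stationary weak solutions into spheres are smooth off a set of zero $n$-dimensional parabolic measure.

For $0<s<1$, the gradient flow of $E_s(u)=\frac12\int|(-\Delta)^{s/2}u|^2$ is
\begin{equation}\label{flow}
\partial_tu+(-\Delta)^su\perp T_uN .
\end{equation}
Schikorra--Sire--Wang \cite{SSW} constructed weak solutions into homogeneous targets. The critical case $n=1$, $s=\frac12$ has been studied by Wettstein \cite{We}, Struwe \cite{St24} and Sire--Wei--Wu--Zheng \cite{SWWZ}. In higher dimensions, Kim--Nowak--Sire \cite{KNS} obtained higher differentiability for sphere targets, assuming that the energy is small at all scales.

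Hyder--Segatti--Sire--Wang \cite{HSSW} studied instead the equation $(\partial_t-\Delta)^su\perp T_uN$, which has a monotonicity formula. Du--Huang--Schikorra--Wang \cite{DHSW} recently proved partial regularity for its stationary solutions into spheres. They single out the missing monotonicity formula as the main obstacle to partial regularity for \eqref{flow}. Scaling suggests that the singular set of \eqref{flow} should have dimension at most $n-2s$ at each time. We show that this is false already at the first singular time. Let $\T^n=(\R/2\pi\mathbb Z)^n$.

\begin{theorem}\label{main}
Let $n\ge3$, $\frac12<s<\frac n{n+2}$ and $2\le m<\infty$. There exist a closed $C^m$ submanifold $N\subset\R^\ell$, constants $T,c>0$ and a map $u:\T^n\times[0,T+1]\to N$ such that:
\begin{enumerate}
\item[(i)] $u$ is $C^\infty$ and solves \eqref{flow} for $t\ne T$;
\item[(ii)] $\liminf_{t\uparrow T}\operatorname{osc}_Ou(\cdot,t)\ge c$ for every nonempty open set $O\subset\T^n$;
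\item[(iii)] $u\in C([0,T+1],H^s)$, and $E_s(u(t))+\int_0^t\|\partial_tu\|_{L^2}^2=E_s(u(0))$ for all $t$.
\end{enumerate}
In particular, the singular set of $u$ is $\T^n\times\{T\}$.
\end{theorem}

Every $n\ge3$ is covered for some $s$, and every $s\in(\frac12,1)$ is covered when $n>\frac{2s}{1-s}$. Smooth solutions are unique by Gronwall's inequality, so (ii) does not depend on a choice of weak solution. The solution satisfies the stationarity identity at every time except $T$, yet its singular set has positive $n$-dimensional measure.

\begin{corollary}
Let $P_r(x)=B_r(x)\times(T-r^{2s},T)$. For almost every $x$, the scale-invariant energy
\[
\mathcal E(x,r)=r^{-n}\iint_{P_r(x)}\Big(\int_{\R^n}\frac{|u(y,t)-u(y+z,t)|^2}{|z|^{n+2s}}\,dz+r^{2s}|\partial_tu|^2\Big)dy\,dt
\]
tends to zero as $r\to0$, although $(x,T)$ is singular.
\end{corollary}

Indeed, (iii) gives $\int\mathcal E(x,r)\,dx\le Cr^{2s}$, and one sums over dyadic $r$.

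The target in Theorem \ref{main} has large dimension and depends on $m$. We do not settle the cases of $C^\infty$ targets, of round spheres, or of $s\le\frac12$.

The proof starts from the observation that every solution satisfies
\begin{equation}\label{Q}
Q[u]:=du\cdot\LL u=0,\qquad \LL=\partial_t+L,\quad L=(-\Delta)^s,
\end{equation}
where $d$ is the space-time differential. These $n+1$ equations are the balance of forces and the balance of energy, and they do not involve $N$. We solve them first and build $N$ afterwards. There are three ingredients.
\begin{enumerate}
\item[(i)] For oscillating maps, the friction $\partial_tu\cdot\nabla u$ and the energy flux can be prescribed independently. For \eqref{hf} they coincide, and Struwe's formula rests on this.
\item[(ii)] A concentrated lump of energy tends to collapse, but a thin disc of very high frequency can brake the collapse. The lump can then slide along the plane of the disc over many times its own radius.
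\item[(iii)] A lump can create a second lump inside itself. Repeated doubling and sliding spreads the lumps over the torus in finite time.
\end{enumerate}

The idea of choosing the solution before the nonlinearity is taken from Tao's work on wave systems \cite{Tao}. Prescribed singular sets of codimension at least two were recently constructed for harmonic maps \cite{JLY} and for mean curvature flow \cite{Ts}. Our waves are Nash twists \cite{Nash}. The target is built with Assouad's embedding \cite{As} and the mechanism behind Whitney's counterexample to Sard's theorem \cite{Wh35}, which is one reason why $m$ is finite.

\subsection*{Organization of the Paper}
Section 2 realizes prescribed stresses and fluxes by wave trains. Section 3 solves the resulting averaged equations. Section 4 constructs the lumps. Section 5 constructs constraints adapted to them, and Section 6 completes the proof. Section 7 (Appendix) contains four auxiliary lemmas.

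Throughout, $p=2s\in(1,2)$. Complex vectors carry the real inner product. We write $\one_{r,r'}$ for a smooth radial cut-off equal to $1$ on $B_r$ and supported in $B_{r'}$. For an immersion $U$ and a $1$-form $\RR$, we write $(dU)^\dagger\RR$ for the tangent vector $f$ with $dU\cdot f=\RR$.

\section{Structure of the balance laws for wave trains}

In this section, we compute \eqref{Q} for rapidly oscillating maps. For a symmetric matrix $S$, set
\[
e=-\frac{\operatorname{tr}S}{n-p},\qquad A=S+eI,\qquad\text{so that}\quad\operatorname{tr}A=pe .
\]
We use variables $Z=(Z_0,Z')\in\R\times\R^n$, with $L$ and $\dv$ acting in $Z'$, and a parameter $h\in(0,1]$. A function $f$ is \emph{slow} if $|\partial^lf|\le C_lh^l$ for all $l\ge0$. A \emph{flat cut-off} is a function $0\le\psi\le1$ with $|\partial^l\psi|\le C_{l,\theta}h^l\psi^{1-\theta}$ for all $l$ and all $\theta\in(0,1)$, whose support has diameter $O(h^{-C})$ for each $Z_0$. Error estimates in this section include all derivatives.

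\begin{lemma}\label{wave}
Let $\mathcal C$ be a compact set of pairs $(S,D)$ with $A>0$ and $D>0$. There are $\ve_*>0$ and finitely many $\zeta_\nu=(\omega_\nu,\xi_\nu)$, $\xi_\nu\ne0$, with the following property. Suppose we are given a flat cut-off $\psi$ and, on its support,
\begin{itemize}
\item slow data $(S,J,F,D)$ with $(S,D)\in\mathcal C$, $J,F\in\R^n$ and $|J|+|F|\le\ve_*$;
\item a slow real unit vector $\mathbf n$;
\item finitely many extra waves $l_\nu e^{\ii\zeta'_\nu\cdot Z}$, with $l_\nu$ real and slow, $\sum l_\nu^2\le\ve_*$ and $|\zeta_\nu'-(0,e_1)|\le\frac14$.
\end{itemize}
Then there are real slow $a_\nu$, supported in $\operatorname{supp}\psi$, such that the train
$W=\big((a_\nu e^{\ii\zeta_\nu\cdot Z}),(\psi l_\nu e^{\ii\zeta_\nu'\cdot Z})\big)\otimes\mathbf n$
satisfies, up to $O(h^\infty)$,
\begin{equation}\label{train}
\begin{gathered}
dW\cdot LW=-\dv(\psi^2S)\cdot dZ'+\big(\partial_0(\psi^2e)-\dv(\psi^2J)\big)dZ_0,\\
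W\cdot LW=2\psi^2e,\qquad dW\cdot\partial_0W=\psi^2(F\cdot dZ'+D\,dZ_0).
\end{gathered}
\end{equation}
On a component of spatial frequency $\xi$, $L$ acts as multiplication by $|\xi|^p$ up to $O(h)$. At distance $r>0$ from the support, $LW=O(h^\infty(1+r)^{-n-p})$.

The bound for $|a_\nu|+|\partial a_\nu|/h$ does not depend on $\mathbf n$. If each $Z_0$-derivative of the given functions gains a factor $h_0\in[0,h]$ instead of $h$, the same holds for $a_\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1. Divergence form.} We use symbols of sesquilinear expressions, acting on $\hat W(\xi)\overline{\hat W(\xi')}$. For $\xi,\xi'\neq0$ put
\[
k=\xi-\xi',\quad\bar\xi=\tfrac12(\xi+\xi'),\quad \mathsf e=\tfrac14(|\xi|^p+|\xi'|^p),\quad g=\frac{|\xi|^p-|\xi'|^p}{|\xi|^2-|\xi'|^2}.
\]
The symbol of $W\cdot LW$ is $2\mathsf e$. That of $\nabla W\cdot LW$ is
\[
\tfrac\ii2(\xi|\xi'|^p-\xi'|\xi|^p)=-\ii(g\,\bar\xi\otimes\bar\xi-\mathsf eI)k .
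\]
The function $p\mathsf e-g|\bar\xi|^2$ is even in $k$ and vanishes at $k=0$. Near $k=0$ it is therefore a quadratic form in $k$ with smooth coefficients. Since $n\ge3$, every quadratic form is the trace of a linear combination of the matrices $((k\cdot a)b-(k\cdot b)a)^{\otimes2}$ with $a,b$ orthonormal, and these matrices annihilate $k$. Adding such a combination gives a smooth symmetric symbol $\mathsf S$ with trace $-(n-p)\mathsf e$, such that $\nabla W\cdot LW$ has symbol $-\ii\mathsf Sk$.

Similarly, $\partial_0W\cdot LW-\frac12\partial_0(W\cdot LW)$ has symbol $-g\,\bar\xi\cdot k$ as an expression in $(\partial_0W,W)$. It is thus minus the divergence of the expression with symbol $-\ii g\bar\xi$.

The Fourier transform of a slow amplitude is $O(h^{-C}(1+|\cdot|/h)^{-\infty})$. We may therefore replace all symbols by their Taylor series at the carrier frequency, with error $O(h^\infty)$. This proves the statements about $LW$; at large distances one integrates by parts in the singular integral. It also shows that \eqref{train} holds with $\psi^2(S,J,F,D)$ replaced by formal series of quadratic differential expressions in the amplitudes. The leading contribution of a wave $ae^{\ii(\omega Z_0+\xi\cdot Z')}$ is
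\begin{equation}\label{gen}
(A,J,F,D)=a^2\big(\tfrac p2|\xi|^{p-2}\xi\otimes\xi,\ \tfrac p2\omega|\xi|^{p-2}\xi,\ \omega\xi,\ \omega^2\big).
\end{equation}

\emph{Step 2. Leading order.} Every $(A,0,0,D)$ with $A,D>0$ is interior to the convex cone generated by \eqref{gen}. To see this, take a linear functional that is nonnegative on the cone and nonpositive at this point. Its $A$-part and $D$-part are nonnegative (take $\omega=0$ and $\omega\to\infty$), hence zero. What remains is odd in $\omega$, so it vanishes on \eqref{gen}. As $p\ne2$, the functional is zero.

By compactness, finitely many $\zeta_\nu$ suffice for a neighborhood of all such points coming from $\mathcal C$. A partition of unity gives positive coefficients that depend smoothly on the point. If $\ve_*$ is small, we can subtract the contribution of the extra waves and obtain slow $b_\nu^0\ge c>0$ such that $\psi b^0$ solves the problem to leading order.

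\emph{Step 3. Higher orders.} Look for $a\sim\psi\sum_lb^l$ and divide the equations by $\psi^2$. At order $l$ we get a linear algebraic system for $b^l$, with a uniformly surjective matrix. Its right side is a polynomial in derivatives of the earlier terms and of the given functions, and in the ratios $\partial^{l'}\psi/\psi$. By induction, $|\partial^{l'}b^l|\le Ch^{l+l'}\psi^{-\theta}$ for every $\theta>0$. Hence $h^{-l}\psi b^l$ extends by zero to a slow function.

Set $a=\psi b^0+\sum_{l\ge1:\,h\le h_l}\psi b^l$, with $h_l\downarrow0$ so fast that this has the required asymptotic series and the sum contributes at most $1$ to $|a|+|\partial a|/h$. The last two assertions follow from this formula.
\end{proof}

\section{Averaged equations and the braking disc}

In this section, we fix the motion of the lumps and solve the averaged balance laws for each of them.

\subsection*{Scales}
Choose $\beta\in(0,1)$, $\delta,\ve_1>0$ and $0<\mu<\mu'$ with
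\begin{equation}\label{exp}
\delta\Big(1-\frac\beta p\Big)<1,\qquad \mu'<\delta\Big(\frac\beta2+\frac\beta p-1\Big),\qquad n\mu>2+2\mu'+\ve_1 .
\end{equation}
Letting $\beta\to1$ and $\delta\to\frac p{p-1}$, we see that this is possible if $\frac2{n-2}<\frac{2-p}{2(p-1)}$. This is the hypothesis $s<\frac n{n+2}$.

Define $\la,M,R_0$ and $t$ as functions of a slow time $\tau$ by
\[
M=\la^\mu,\qquad R_0^p=\la^{p+\ve_1-n\mu},\qquad MR_0=2^{-\tau/n},\qquad \frac{dt}{d\tau}=\la^{2+2\mu'+\ve_1-n\mu}.
\]
By \eqref{exp}, $\la$ grows exponentially in $\tau$. Moreover $t$ increases to a finite limit $T$, and $T-t$ is a constant times a negative power of $\la$.

Put $\ve_0=\frac{2-p}2$ and $r_0=\frac1{20}$. The remaining parameters are chosen in this order: a small $\ve$ depending on \eqref{exp}; a small $\alpha$ and a large $K$, depending also on $m$; a small $\varrho$; a small $\eta$; and a large starting time $k_0$. Implicit constants may depend on all of them except $k_0$. We write $f=\OO(\la^a)$ if $|\partial^l_{y,\tau}f|\le C_l\la^{a+\alpha l}$ for all $l$.

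A lump has a center $X(\tau)$ and a radius $R(\tau)\simeq R_0$. In its coordinate $y=(x-X)/R$,
\[
R^p\LL=L_y+\kappa\TT,\qquad\TT=\partial_\tau-b\cdot\nabla_y,\qquad b=\frac{\dot X+\dot Ry}R,\qquad\kappa\simeq\la^{p-2-2\mu'} .
\]
When working in these coordinates we absorb the factor $R^p$ into $\LL$ and $Q$.

\subsection*{Schedule}
Halve $\T^n$ repeatedly, cycling through the coordinate directions. At an integer time $\tau=k$, each of the $2^k$ boxes has one lump at its center. During $[k,k+1]$ this lump is called the \emph{parent} and has radius $R_0$. It produces a \emph{child}, which starts with the same center and radius $\varrho R_0$.
\begin{enumerate}
\item On $[k+0.1,k+0.2]$ the amplitude $\am(\tau)$ of the child rises from $0$ to $1$, with $|\am^{(l)}|\le C_{l,\theta}\am^{1-\theta}$.
\item On $[k+0.3,k+0.4]$ the radius of the child grows to $R_0$.
\item On $[k+0.6,k+0.7]$ the parent moves to the center of the lower half of the box, and the child to the center of the upper half. Thus $b=O(M)$ for bounded $y$.
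\end{enumerate}
All lumps born in the same interval $[k,k+1]$ have the same history up to translation, and we construct them identically. Their energies are prescribed by
\[
E_C=2^{-k-1}\la^{-\ve_1}\ \text{ for a child},\qquad E_P=(2-\am^2)E_C\ \text{ for a parent}.
\]
This defines a smooth function $E(\tau)$ for each lump, and $\Theta:=ER^{p-n}\simeq\la^p$.

Each lump has two brakes, in the planes $y_1=0$ and $y_2=0$. Put $\sigma=\la^{-\delta}$. Brake $i$ has a thickness $\sigma_i=\sigma^{\iota_i(\tau)}$, $0\le\iota_i\le1$, and a weight $\mathsf p_i(\tau)\ge0$, with $\mathsf p_1+\mathsf p_2=1$. We choose these functions with bounded derivatives so that $\iota_i=1$ on $\operatorname{supp}\mathsf p_i$, $\iota_i=0$ while $\dot X_i\ne0$, and $(\iota_1,\iota_2,\mathsf p_1)=(1,0,1)$ outside the intervals $[k+0.4,k+0.9]$.

For $\FF=(S,J,F,D)$, define the $1$-form $\QQ(\FF)$ by
\[
\QQ(\partial_{y_i})=(F-\dv S)_i,\qquad\QQ(\TT)=\TT e-p\frac{\dot R}Re-\dv J+D .
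\]
Since $\operatorname{tr}A=pe$, it follows that
\begin{equation}\label{com}
\QQ(\partial_\tau)=\partial_\tau e-\dv(J+Ab)+D+b\cdot F .
\end{equation}

\subsection*{Stress}
The Airy-type stress $\mathcal A\phi=\nabla^2\phi-(\Delta\phi)I$ is divergence free, with
\[
e=\frac{n-1}{n-p}\Delta\phi,\qquad A=\nabla^2\phi+\frac{p-1}{n-p}(\Delta\phi)I .
\]
Call $\phi$ \emph{admissible} if $A>0$. Adding a convex function and taking a regularized maximum both preserve admissibility. If $\phi$ is radial, with $\phi''=q>0$, $\phi'(2)=0$ and $rq'\le-(\Gamma+2)q$, then $|\phi'|\le rq/(\Gamma+1)$ for $r\le2$. Because $p>1$, we can fix $\Gamma$ so large that this forces $A\simeq qI$.

Let $q_*=\exp\frac{\Gamma+2}{r-1}$ for $1<r\le2$, let $S_*$ be the corresponding stress, and put $1/q_*=0$ for $r\le1$. For a lump, define $q$, and hence a radial $\phi$, by
\[
\frac1q=\frac1{q_*}+\one_{1,2}\Big(\frac{\sqrt\Theta}{q_*}\Big)\frac{r^{\Gamma+2}}{\Gamma(\Gamma+1)\Theta}.
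\]
For large $\la$ this $q$ satisfies the inequality above. For $r\ge\frac12$ we have $q\lesssim\Theta$, and each derivative of $q$ costs a power of $\log\la$.

For $r\le1$ we have $\phi=\Theta(r^{-\Gamma}+O(1)r)$ up to a constant. For a small fixed $r_1\le r_0$, we cut off the linear term between $r_1$ and $2r_1$, which keeps $\phi$ admissible. We then define $\phi_i^\pm$ by replacing $r^{-\Gamma}$ with $\frac{r_1}2|y\pm c_1e_i|^{-\Gamma-1}$ on $B_{r_1/4}$, and with the regularized maximum of these two functions on $B_{r_1}\setminus B_{r_1/4}$. For small $c_1$, the function $\phi_i^\pm$ is smooth and admissible on $\{\pm y_i\ge-c_1/2\}$.

Let $\mathsf z(r)=\exp(-1/(r-\frac14))$ for $r>\frac14$ and $\mathsf z(r)=0$ otherwise, and put
\[
\rho_i=\big(\sigma_i^2+y_i^2+\mathsf z(|y-y_ie_i|)^2\big)^{1/2}.
\]
On $B_{1/2}$ the function $\rho_i^{2-\beta}$ is convex, and $\partial_i^2\rho_i^{2-\beta}\simeq|\nabla^2\rho_i^{2-\beta}|\simeq\rho_i^{-\beta}$. Outside $B_{1/3}$ we have $\rho_i\gtrsim1$.

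Let $\mathcal K_i$ be the class of functions on $B_1$ with
\[
|\partial_i^l\partial'^{\,l'}g|\le C_{l,l'}\la^{\alpha(l+l')}\rho_i^{-\beta-l},
\]
where $\partial'$ denotes derivatives in $\tau$ and in the other coordinates. It contains $\rho_i^{-\beta}$ and $\nabla^2\rho_i^{2-\beta}$, because $|\mathsf z^{(l)}|\le C_{l,\theta}\mathsf z^{1-\theta}$ and $\rho_i\ge\sigma$. By the schedule, $\TT$ maps $\mathcal K_i$ to $M\la^\alpha\mathcal K_i$.

Finally, define the local frequencies
\[
\La=e^{1/p},\qquad\Omega=\Omega(\La)=\la^{\mu'}\min(\La,\la^{1-p/2}\La^{p/2}).
\]

\begin{proposition}\label{macro}
Let $\RR=\RR_y\cdot dy+\RR_\tau d\tau=\OO(1)$ be supported in $B_{r_0}$, with $\int b\cdot\RR_y\,dy=\OO(1)$. For a child put $\Sigma=0$. For a parent put
\[
\Sigma=\tfrac{d\am^2}{d\tau}\,\varrho^{-p}(\one_{3/2,2}\,e^C)(y/\varrho),
\]
where $e^C$ is the density that this proposition gives for its child. Then there is $\FF$ on $B_2$ with
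\[
\QQ(\FF)+\RR+\Sigma\,d\tau=0
\]
and the following properties.
\begin{enumerate}
\item[(a)] For $|y|\ge1$, $\FF$ does not depend on $\RR$ or $\Sigma$. Where $\La\lesssim\la^\alpha$, we have $S=S_*$, $F=0$ and $J+Ab=\OO(\la^{p-2+2\alpha})$.
\item[(b)] $A\simeq eI$ and $\La\lesssim\la^{1+\delta}$. On $B_1$, $e\simeq\Theta(\rho_1^{-\beta}+\rho_2^{-\beta})$.
\item[(c)] Where $\La\gtrsim\la^\alpha$, we have $D\simeq\kappa\Omega^2$, $J=o(\Omega\La^{p-1})$ and $F=o(\kappa\Omega\La)$. Relative to these scales, and to $e$ for $S$, each $\nabla$ costs at most $\La^{1-2\ve}$ and each $\TT$ at most $\Omega\La^{-2\ve}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Forces.} For $i=1,2$, write $\RR_y=\sum_l\RR_l\mathsf d_l$ in a basis of unit vectors close to $e_i$. Put
\[
S_i^\pm=\mathcal A\phi_i^\pm\mp\sum_l\mathsf d_l\otimes\mathsf d_l\int_0^\infty\RR_l(y\pm r\mathsf d_l)\,dr .
\]
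On $\{\pm y_i\ge-\sigma\}$ we have $\dv S_i^\pm=\RR_y$, and the integrals vanish outside $B_{3r_0}$. Let $\vartheta$ increase smoothly from $0$ to $1$ on $[-1,1]$. With a small constant $c_2$, set
\[
S=\sum_{i=1,2}\Big\{\mathsf p_i\big[\vartheta(y_i/\sigma)S_i^++(1-\vartheta(y_i/\sigma))S_i^-\big]+c_2\Theta\,\mathcal A(\one_{1/3,1/2}\,\rho_i^{2-\beta})\Big\},\qquad F=\dv S-\RR_y .
\]
Then (b) holds, and $S\in\Theta(\mathcal K_1+\mathcal K_2)$ on $B_1$. The force $F$ is $O(\Theta/\sigma)$, and it is supported where some $\rho_i\simeq\sigma$. There $e\simeq\Theta\sigma^{-\beta}$, so
\[
\kappa\Omega\La\simeq\Theta\la^{-\mu'}\sigma^{-\beta/2-\beta/p}.
\]
The second inequality in \eqref{exp} now gives $F=o(\kappa\Omega\La)$.

\emph{Step 2. Total energy.} By the divergence theorem, the leading term of $\int_{B_2}e$ comes from the jump of the normal derivative between $\phi_i^+$ and $\phi_i^-$. Hence $\int e=c_0\Theta+\OO(\sigma\Theta+1)$, with a constant $c_0>0$. Also $\int b\cdot\dv S=(n-p)\frac{\dot R}R\int e$. Therefore
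\begin{equation}\label{budget}
\int_{B_2}(\partial_\tau e+b\cdot F+\RR_\tau+\Sigma)=c_0R^{p-n}\dot E+\int\Sigma+o(\Theta).
\end{equation}
Up to $o(\Theta)$, the right side is $c_0R^{p-n}\dot E_C$ for a child and $c_0R^{p-n}(2-\am^2)\dot E_C$ for a parent. In both cases it is comparable to $-\Theta$.

Let $D_0$ equal $e$ on $B_{3/4}$ and $e/(1+(\la/\La)^{2-p})$ outside $B_1$, interpolated by a radial cut-off. Then $D_0\simeq\kappa\Omega^2$ and $\int D_0\simeq\Theta$. Fix a small $c_3>0$ and put $D=c_3D_0+\varkappa(\tau)\Theta\one_{1/3,1/2}$. We choose the bounded function $\varkappa\ge0$ so that $\int D$ cancels \eqref{budget}.

\emph{Step 3. Flux.} For $r\ge\frac12$ define $J^0$ by
\[
J^0+Ab=-\frac y{r^n}\int_r^2(\partial_\tau e+D)(r')\,r'^{\,n-1}dr' .
\]
By \eqref{com}, this solves the energy equation there. Since $q$ is decreasing, it satisfies (a), and $|J^0|\lesssim Me$.

We seek $J=(1-\one_{1/2,3/4})J^0+J'$. The equation becomes $\dv J'=g$, where $g$ is supported in $B_{3/4}$ and has mean zero by Step 2. Since $\Sigma\in\Theta\mathcal K_1$, we can write $g=g_1+g_2$ with $g_i\in M\la^\alpha\Theta\mathcal K_i$ supported in $B_{3/4}$.

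Put $\bar g_i=4\vartheta'(4y_i)\int g_i\,dy_i$. The primitive of $g_i-\bar g_i$ in $y_i$, multiplied by $e_i$, is a flux for $g_i-\bar g_i$ supported in $B_{4/5}$. It is $O(M\la^\alpha\Theta)$ because $\beta<1$. The remainder $\bar g_1+\bar g_2$ is $\OO(M\la^\alpha\Theta)$ and has mean zero. Bogovskii's formula \cite{Bo} gives a flux for it with the same bounds, supported in $B_{9/10}$.

On $B_1$ we have $\Omega\La^{p-1}\gtrsim\la^{\mu'}\Theta$, and outside $B_1$ we have $\Omega\La^{p-1}\simeq\la^{\mu'}e$. So $J=o(\Omega\La^{p-1})$ if $\alpha<\mu'-\mu$.

\emph{Step 4. Derivatives.} On $B_1$, with $\rho=\min\rho_i\ge\sigma$, each $\nabla$ costs $\la^\alpha/\rho$ and each $\TT$ costs $M\la^\alpha$. There $\La\simeq\la\rho^{-\beta/p}$ and $\Omega\gtrsim\la^{1+\mu'}$. The first inequality in \eqref{exp} gives (c), with $\ve$ independent of small $\alpha$. Outside $B_1$ the costs are $(\log\la)^C$ and $M(\log\la)^C$, which also suffice.
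\end{proof}

\section{Construction of the lumps}

In this section, we turn $\FF$ into a map $U=(v,w)$. The part $w$ consists of wave trains. The smooth part $v$ absorbs the errors in the region where the frequency is not large.

Call a compactly supported function \emph{balanced} if its moments vanish up to a large order, fixed in terms of $K$. For a ball $B$, let $\Pi_B$ be a linear map from these moments to $C_c^\infty(B)$ such that $f-\Pi_Bf$ is balanced.

By Lemma \ref{free} there is $V'=L^{-1}f'$, with $f'$ balanced and supported in $B_{r_0}$, which does not vanish on $\bar B_{10}$. Choose $R_1\ge10$ with $|V'|<\frac14\min_{\bar B_{10}}|V'|$ outside $B_{R_1}$. Append further components of the same kind to obtain a field $V$ that embeds $\bar B_{R_1}$. We now fix $\varrho=r_0/R_1$.

\subsection*{Trains and labels}
Fix $\chi\ge0$, supported in $[-\frac23,\frac23]$, with $\sum_j\chi^2(\cdot-j)=1$ and $|\chi^{(l)}|\le C_{l,\theta}\chi^{1-\theta}$. Fix $\tilde\chi$, equal to $1$ on $[-\frac34,\frac34]$ and supported in $(-\frac54,\frac54)$, with $\sum_j\tilde\chi(\cdot-2j)=1$. Put
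\[
\psi_j=\chi(\log_2\La-j),\qquad\chi_k=\chi(\tau-k),
\]
and define $\tilde\psi_j,\tilde\chi_k$ likewise. We only use $j\ge j_0$, with $j_0$ so large that $\tilde\psi_j$ is supported in $B_{3/2}$. Set
\[
j_k=\lfloor\alpha\log_2\la(k)\rfloor,\qquad\Psi_0=\sum_j\psi_j^2,\qquad\Psi=\sum_k\sum_{j>j_k}\chi_k^2\psi_j^2 .
\]
For small $\alpha$ we have $j_k-j_{k-1}\le1$.

There will be one train $W_{j,k}$ on the support of each $\psi_j\chi_k$, with $h=2^{-\ve j}$. The trains take values in four orthogonal copies of one space, according to the parities of $j$ and $k$. Their coordinates are
\begin{equation}\label{chart}
Z_0=\Omega_{j,k}\tau,\qquad Z'=2^jy\ \ (j\le j_k),\qquad Z'=2^jx/R_0(k)\ \ (j>j_k),
\end{equation}
with $x$ measured from the birthplace of the lump. Here
\[
\Omega_{j,k}=0\ \ (j\le j_k/2),\qquad\Omega_{j,k}=\min\{2^{B(j-j_k/2)},\Omega(2^j)|_{\tau=k}\}\ \ (j>j_k/2),
\]
and $B=4(1+\mu'/\alpha)$. The second entry is the minimum for $j\ge j_k-3$. The numbers $1+\Omega_{j,k}$ are comparable for overlapping trains.

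The extra waves of each train form its \emph{label} $\sqrt{\ve_*}\,e^{\ii Z_1}\mathbf l/|\mathbf l|$, where
\begin{equation}\label{label}
\mathbf l=\Big(1,\ \frac1j,\ \mathcal S_h(\gamma,\gamma'),\ \big(\exp(\pm\tfrac\ii4\,2^{-\eta ja}Z_l)\big)_{0\le l\le n,\ 0\le a\le B/\eta+2}\Big)
\end{equation}
and $\mathcal S_h$ is given by Lemma \ref{snow}. The vector $\gamma$ has one entry for each wave component $\nu$ of each of the four copies:
\[
\gamma_\nu=e^{-1}\sum\tilde\psi_j\tilde\chi_k|\xi_{\nu,j,k}|^p .
\]
The sum runs over the trains in that copy, and $\xi_{\nu,j,k}$ is the frequency in $y$. For a parent, $\gamma'$ records the corresponding quantities of its child:
\[
\gamma_\nu'=\varrho^{-p}e^C\gamma^C_\nu/e,\qquad\gamma_0'=\am^2\varrho^{-p}\Psi_0^Ce^C/e,
\]
both multiplied by a cut-off equal to $1$ on $[k+0.05,k+0.25]$ and supported in $(k,k+0.3)$. Otherwise $\gamma'=0$.

During a birth the two brakes lie in the same plane. By Proposition \ref{macro}(b), $e^C\lesssim e$, so $\gamma'$ is bounded, as is $\gamma$. By (c), each $Z$-derivative of $(\gamma,\gamma')$ gains $h^2$ for $j\ge j_k-1$. For $j\le j_k-2$ these vectors depend only on $y$, and each $y$-derivative costs a power of $j$. So the label has slow amplitudes. We take the set $\mathcal C$ in Lemma \ref{wave} large enough for all the data below.

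\subsection*{The limiting lump}
First we work on $|y|>1$ with the static stress $S_*$ and $Z'=2^jy$ for all $j$. Apply Lemma \ref{wave} to the cut-off $\psi_j$, the data $(2^{-pj}S_*,0,0,1)$ and a unit vector $\mathbf n_j(y)$. Then set $Z_0=0$. Call the result $W_j$. We regard it as a matrix whose rows are multiples of $\mathbf n_j$, with even and odd $j$ in different rows.

We choose $\mathbf n_j$ inductively so as to cancel the interaction with the tails of earlier trains. Let $B^*\Subset B_4\setminus\bar B_2$ be a ball. By Lemma \ref{free}, used in disjoint columns for different rows, there is a balanced matrix function $w^0\in C_c^\infty(B^*)$ with last column zero, such that the rows of $Lw^0,\partial_1Lw^0,\dots,\partial_nLw^0$ are linearly independent on $\bar B_{10}$. With a large constant $C_*$, put
\[
H_j=C_*Lw^0+\sum_{j'<j}\big((1-\tilde\psi_{j'})LW_{j'}-L\Pi_{B^*}W_{j'}\big).
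\]
Let $\mathbf n_j$ be the normalized projection of the last basis vector onto the common kernel of $H_j$ and its first derivatives.

To see that the induction works, suppose $|\nabla\mathbf n_{j'}|\le1$ for $j'<j$. The supports of $\psi_{j'}$ and $1-\tilde\psi_{j'}$ are at distance $\gtrsim j'^{-2}$. One integration by parts bounds the $j'$-th summand in $C^l$ by $C_lj'^{C_l}2^{-\ve j'}$. These constants do not depend on $C_*$ or on higher derivatives of $\mathbf n_{j'}$. For large $C_*$, therefore, $\mathbf n_j$ is well defined, $|\nabla\mathbf n_j|\le1$, and all derivatives of $\mathbf n_j$ are bounded uniformly in $j$.

Lemma \ref{wave} and repeated integration by parts now give $H_\infty-H_j=O(2^{-j\infty})$. Since $H_j\mathbf n_j=0$ and $H_j\,d\mathbf n_j=0$, we have
\begin{equation}\label{orth}
W\cdot H_j=0,\qquad dW\cdot H_j=0\qquad\text{for every }W=W^\circ\otimes\mathbf n_j .
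\end{equation}
Put
\[
\tilde w=C_*w^0-\sum_j\Pi_{B^*}W_j,\qquad w^\sharp=\tilde w+\sum_jW_j,\qquad w_*=\Big(\sum_{k\text{ even}}\chi_kw^\sharp,\ \sum_{k\text{ odd}}\chi_kw^\sharp,\ w^0\Big).
\]
Then $Lw^\sharp=H_\infty+\sum\tilde\psi_jLW_j$. By \eqref{train} and \eqref{orth}, the form $\RR_*=dw_*\cdot Lw_*$ is the sum of $-S_*\nabla\Psi_0\cdot dy$, terms $O(2^{-j\infty})$ supported in $\operatorname{supp}\psi_j$, and a smooth form supported in $B^*$. It therefore extends by zero to a smooth form on $\R^n$. It does not depend on $\tau$ and has no $d\tau$ component.

Let $\mathcal If=L^{-1}(f-\Pi_{B_{r_0}}f)$. On the shell $\{1\le|y|\le4\}$ we solve
\[
f_*=-(dv^1)^\dagger\RR_*,\qquad v^1=C_{**}V+\mathcal If_* .
\]
The operator $\nabla\mathcal I$ gains $p-1>0$ derivatives. For large $C_{**}$, the contraction principle in $C^0$ gives a solution with $|f_*|\lesssim C_{**}^{-1}$, and bootstrapping shows that it is smooth. Put
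\[
v_*=(v^1,\ V,\ e^{\ii\pi\tau}V,\ e^{\ii\theta_1}V,\ e^{\ii\theta_2}V),\qquad U_*=(v_*,w_*).
\]
In the independent variables $(y,\tau,\theta_1,\theta_2)$ we then have
\begin{equation}\label{ideal}
dU_*\cdot LU_*=0\qquad\text{for }|y|>1 .
\end{equation}
For a lump born in $[k,k+1]$ we take $\theta_1=1/\tau$. We let $\theta_2$ equal $\frac1k-1$ until $k+0.3$, increase to $\frac1k$ by $k+0.4$, and remain constant afterwards.

\subsection*{The moving lump}

\begin{proposition}\label{lump}
Each lump carries a smooth bounded map $U=(v,w)$, with $w$ supported in $B_4$, such that:
\begin{enumerate}
\item[(a)] $v=\am v_*+\OO(\la^{-\ve_0})$, where $\am$ is replaced by $1$ for a parent. Also $U=0$ until the birth starts.
\item[(b)] $|\LL v|\lesssim\la^{-K}$ for $|y|\ge4$, and $|U|+|\LL U|\lesssim\la^{-K}|y|^{-n-1}$ for $|y|\gtrsim M$.
\item[(c)] $Q[U]=O(\la^{-K})$ outside the birth regions $\{|x-X|\le r_0R_0,\ 0.1\le\tau-k\le0.2\}$. The pair of parent and child satisfies $Q[(U_P,U_C)]=O(\la^{-K})$ everywhere.
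\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1--3 we take the lump's own amplitude to be $1$.

\emph{Step 1. Low frequencies.} For $j\le j_k-2$ let $W_{j,k}=\chi_kW_j$, but restore $Z_0=\Omega_{j,k}\tau$ in \eqref{label}. The affected entries come in conjugate pairs, so this changes neither $dW\cdot LW$ nor $W\cdot LW$. For $j=j_k-1$ and $j=j_k$, apply Lemma \ref{wave} to $\psi_j\chi_k$, $(2^{-pj}S_*,0,0,1)$ and $\mathbf n_j$.

Let $w^{\rm lo}$ be the sum of these trains, the terms $\chi_k\tilde w$, and the last component $w^0$. Trains with $j>j_k/2$ have tails $O(\la^{-\infty})$. So \eqref{train} and \eqref{orth} give
\begin{equation}\label{low}
dw^{\rm lo}\cdot Lw^{\rm lo}=\RR_*+S_*\nabla\Psi\cdot dy-e\,\partial_\tau\Psi\,d\tau+O(\la^{-\infty}).
\end{equation}
Define
\[
\RR_{\rm out}=\RR_*+\kappa\,dw^{\rm lo}\cdot\TT w^{\rm lo}-(J+Ab)\cdot\nabla\Psi\,d\tau .
\]
This uses $\FF$ only on $|y|\ge1$, where it is already known. The phases cancel in the middle term, and each derivative of the amplitudes costs at most $\la^\alpha$, by the last assertion of Lemma \ref{wave}. Hence $\RR_{\rm out}=\RR_*+\OO(\la^{p-2+3\alpha})$.

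\emph{Step 2. The smooth part.} For balanced $f$ put $\mathcal Jf=\sum_{a<a_1}(-\kappa L^{-1}\TT)^aL^{-1}f$. If $f=\OO(1)$ and $a_1$ is large, then $\LL\mathcal Jf=f+\OO(\la^{-K})$. The operator $\TT$ preserves balanced functions, and $\TT L^{-1}=L^{-1}(\TT-p\dot R/R)$. Hence all terms decay like any prescribed power of $|y|$, provided enough moments vanish.

We claim that there is a balanced $f=Lv_*+\OO(\la^{-\ve_0})$, supported in $B_{r_0}$ and the shell, such that $v=\mathcal Jf$ satisfies
\begin{equation}\label{shell}
dv\cdot f+\RR_{\rm out}=\OO(\la^{-K})\qquad\text{on the shell}.
\end{equation}
Start from $f=Lv_*$, for which the left side is $\OO(\la^{p-2+3\alpha})$. Given a residual $\RR'$, solve on the shell
\[
\nabla v^1\cdot f_1+\nabla\mathcal If_1\cdot f_*=-\RR_y',\qquad\pi|V|^2f_2=-\RR'_\tau-\partial_\tau\mathcal If_1\cdot f_* .
\]
The first equation is solved by a Neumann series in $C^0$. Differentiating it gives bounds in every $C^l$ without loss. The second equation is explicit. Add $(1-\Pi_{B_{r_0}})(f_1,0,\ii e^{\ii\pi\tau}Vf_2,0,0)$ to $f$. This inverts the linearization at $v_*$, so the residual improves by a factor $\la^{p-2+C\alpha}\le\la^{-\ve_0}$. Finitely many steps prove the claim.

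Let $\RR_{\rm in}=\OO(1)$ be the part of $dv\cdot f$ in $B_{r_0}$. We check that its net force is small. The integrals of $\nabla v\cdot Lv$ and $\nabla w^{\rm lo}\cdot Lw^{\rm lo}$ vanish by translation invariance, and $\int S_*\nabla\Psi=0$ by radial symmetry. So \eqref{low} and \eqref{shell} give
\[
\int\RR_{{\rm in},y}=\kappa\int(\nabla v\cdot\TT v+\nabla w^{\rm lo}\cdot\TT w^{\rm lo})+\OO(\la^{-K})=\OO(M^{-1}).
\]
Thus $\int b\cdot\RR_{{\rm in},y}=\OO(1)$.

\emph{Step 3. High frequencies.} Apply Proposition \ref{macro} with $\RR=\RR_{\rm in}+\RR_C$. Here $\RR_C=0$ for a child, and for a parent $\RR_C$ is given by Step 4. For $j>j_k$, put $\mathsf k=2^jR/R_0(k)$ and apply Lemma \ref{wave} to $\psi_j\chi_k$, $\mathbf n_j$ and
\[
\Big(\frac S{\mathsf k^p},\ \frac J{\Omega_{j,k}\mathsf k^{p-1}},\ \frac F{\kappa\Omega_{j,k}\mathsf k},\ \frac D{\kappa\Omega_{j,k}^2}\Big).
\]
This is allowed by Proposition \ref{macro}(c). Since $\nabla_y=\mathsf k\nabla_{Z'}$ and $\TT=\Omega_{j,k}\partial_0$, \eqref{train} becomes $Q[W_{j,k}]=\QQ(\psi_j^2\chi_k^2\FF)+O(\la^{-\infty})$.

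Add these trains to $w^{\rm lo}$ to obtain $w$. By \eqref{orth} and \eqref{low}, up to $O(\la^{-\infty})$,
\[
Q[w]=Q[w^{\rm lo}]+\QQ(\Psi\FF)=\RR_{\rm out}-\RR-\Sigma\,d\tau .
\]
Together with \eqref{shell}, this gives
\begin{equation}\label{par}
Q[U]=-\RR_C-\Sigma\,d\tau+O(\la^{-K}).
\end{equation}

\emph{Step 4. Birth.} For a child, keep $f$ and $\FF$ from Steps 2 and 3, and put $v=\mathcal J(\am f)$. Multiply $\tilde w$, $w^0$ and the trains with $j\le j_k-2$ by $\am$. Build the other trains with the cut-offs $\am\psi_j\chi_k$. Note that
\[
\QQ(\am^2\Psi\FF)=\am^2\QQ(\Psi\FF)+\tfrac{d\am^2}{d\tau}\Psi e\,d\tau ,
\]
and that $w^{\rm lo}\cdot Lw^{\rm lo}=2(\Psi_0-\Psi)e+\OO(1)$ when $\am=1$. The computation above therefore gives $Q[U_C]=\frac{d\am^2}{d\tau}\Psi_0e\,d\tau+\OO(1)+O(\la^{-K})$. In the coordinates of the parent this reads
\[
Q[U_C]=\Sigma\,d\tau+\RR_C+O(\la^{-K}),
\]
with $\RR_C=\OO(1)$ supported in the birth region. There $\dot X=0$, so $\int b\cdot\RR_{C,y}=\OO(1)$. The construction of the child does not use the parent, so there is no circularity. Adding \eqref{par} proves (c).

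Part (a) and the statements about $v$ in (b) follow from Step 2. Finally, $Lw$ differs from $L$ applied to a balanced function by $O(\la^{-\infty}|y|^{-n-p})$ for $|y|\ge5$. This completes (b).
\end{proof}

\section{Proof of Theorem \ref{main}: Constraints along a lump}

In this section, we construct functions that vanish on the image of a lump and whose gradient there is parallel to $\LL U$. Let $\mathfrak m=\one_{3/2,2}\,e+1-\one_{3/2,2}$, and put $\mathcal B=B_{3/4}\times\bigcup_k(k+0.05,k+0.25)$.

\begin{proposition}\label{cons}
There is a $C^{m+6}$ function $G$, the same for all lumps, with the following properties. For a lump born in $[k,k+1]$, on $\{|y|<7,\ \tau\ge k+0.21\}$,
\[
G(U)=0,\qquad\nabla G(U)=\LL U/\mathfrak m+O(|Q[U]|),\qquad|\nabla_wG(U)|\ge c .
\]
Given a compact subset of $\mathcal B$ modulo integer shifts of $\tau$, there is also a $C^{m+6}$ function $G'$ such that on this subset, for all parents and in their coordinates,
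\[
G'(U_P,U_C)=0,\qquad\nabla G'(U_P,U_C)=\LL(U_P,U_C)/\mathfrak m+O(\la^{-K}).
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{ext} three times, using the following charts. Where $\Psi_0=1$, some $\psi_j\chi_k$ is at least $\frac12$. We then use the coordinates \eqref{chart} of that train, with $\tau$ in place of $Z_0$ if $\Omega_{j,k}=0$. Elsewhere we use $(y,\tau)$. The two kinds of coordinates in \eqref{chart} are uniformly equivalent where they overlap, since $M2^j\ll\Omega_{j,k}$ there. For small $\alpha$, the map $U$ is bounded in $C^{m+12}$ in these charts. For $U_*$ we use $(2^jy,\tau,\theta_1,\theta_2)$.

\emph{Step 1. Separation.} We claim that if $|U(z')-U(z)|\le c\la(z)^{-2\eta(1+\delta)}$, then $z'$ lies in the chart at $z$, at distance $\lesssim|U(z')-U(z)|$. Here $z,z'$ have $|y|<8$ and amplitude $1$, and they may belong to different lumps.

By Proposition \ref{lump}(a), the value of $v$ determines $y$, $\tau$ modulo $2$, $\theta_1$ and $\theta_2$, up to exponentially small errors. From $\theta_1=1/\tau$ we get $|\tau-\tau'|<\frac12$. Then $\theta_2$ shows that the two lumps were born in the same interval, so we may identify them. Since $v$ is $C^1$-close to $v_*$, we obtain $|y-y'|+|\tau-\tau'|\lesssim|U(z')-U(z)|$. This is the claim where $\Psi_0<1$.

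Otherwise, the label of the chosen train has size $\gtrsim1$ at both points. The ratios of its entries recover $\mathbf l$, and the entry $1/j$ shows that both points lie in the same train. For the largest $a$ in \eqref{label} we already know that
\[
2^{-\eta ja}|Z(z')-Z(z)|\lesssim|U(z')-U(z)|\ll2^{-\eta j}.
\]
If this holds for $a$, then the phases with index $a-1$ differ by less than $1$. Comparing their exponentials gives the same bound for $a-1$. The case $a=0$ is the claim. The same proof applies to $U_*$, with threshold $c\,\mathfrak m^{-2\eta}$.

\emph{Step 2. A first approximation.} In each copy whose label has size $\gtrsim1$, recover $\mathcal S_h(\gamma,\gamma')$ by taking ratios, and apply the map $\mathcal P$ of Lemma \ref{snow}. Average the results with smooth weights. This defines $C^{m+10}$ functions $\hat\gamma(w),\hat\gamma'(w)$, which we extend to the whole space. At image points with $\Psi_0=1$ they equal $\gamma,\gamma'$ up to $O(\La^{-\ve/2})$, and their derivatives are $O(\La^{-\ve/2})$. Put
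\[
G_0(v,w)=\frac12\sum_\nu\hat\gamma_\nu(w)|w_\nu|^2-1 .
\]
By Lemma \ref{wave}, $\LL w_\nu=e\gamma_\nu w_\nu+O(\La^{p-\ve})$ and $\sum\gamma_\nu|w_\nu|^2=2+O(\La^{-\ve})$. Here we used that $\kappa\TT w=O(\kappa\Omega+\kappa M\La)=O(\La)$. The other components of $\LL U$ are bounded. Hence
\begin{equation}\label{G0}
G_0(U)=O(\mathfrak m^{-\ve/4}),\qquad\nabla G_0(U)-\LL U/\mathfrak m=O(\mathfrak m^{-\ve/4})
\end{equation}
in $C^{m+9}$ of the charts. The same holds for $U_*$ and $LU_*$.

\emph{Step 3. The limiting lump.} Apply Lemma \ref{ext} to $U_*$ on $\{1<|y|<10\}$ times the torus of $(\tau,\theta_1,\theta_2)$, with $\varpi=\mathfrak m^{-2\eta}$. For small $\eta$, \eqref{ideal} and \eqref{G0} give $G_*\in C^{m+9}$ with
\[
G_*(U_*)=0,\qquad\nabla G_*(U_*)=LU_*/\mathfrak m\qquad(1<|y|<9).
\]
The correction $G_*-G_0$ attached to a point $z'$ is $O(\mathfrak m(z')^{-\ve/8})$.

\emph{Step 4. The moving lumps.} We claim that, in $C^{m+7}$ of the charts,
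\begin{equation}\label{G*}
G_*(U)=O(\la^{-\alpha\ve/100}),\qquad\nabla G_*(U)-\LL U/\mathfrak m=O(\la^{-\alpha\ve/100}).
\end{equation}
Where $\La\le\la^{\alpha/3}$ or $|y|\ge2$, we have $w=w_*$. There $U-U_*$ and $\LL U-LU_*$ are $O(\la^{-\ve_0/2})$, so \eqref{G*} follows from Step 3.

Where $\La\ge\la^{\alpha/4}$, we use \eqref{G0} and must bound $G_*-G_0$. If $U(z)$ meets the correction attached to $z'$, then the component $V$ gives $|y-y'|\lesssim c\varpi(z')+\la^{-\ve_0}$. As $\varpi(z')$ is exponentially small in $1/(|y'|-1)$, taking $c$ small gives $|y'|-1\le2(|y|-1)_++C\la^{-\ve_0}$. Thus $\mathfrak m(z')\gtrsim\la^{\alpha/12}$, which proves \eqref{G*}.

Apply Lemma \ref{ext} on the disjoint union, over the birth intervals, of the sets $\{|y|<8,\ \tau>k+0.2\}$. Take $\varpi=\la^{-2\eta(1+\delta)}$, with $\eta$ small in terms of $\alpha\ve/m$. This gives $G\in C^{m+7}$ with the first two properties, and $\nabla G(U)-\LL U/\mathfrak m=o(1)$. For the third, note that $w\cdot\LL w/\mathfrak m$ is close to $2$ where $\La$ is large, and that $Lw^0\ne0$ elsewhere.

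\emph{Step 5. The pair.} On $\mathcal B$, the frequencies of the child are bounded by constant multiples of those of the parent. So the pair has bounded derivatives in the charts of the parent, and it inherits Step 1. By the definition of $\gamma'$ and the estimates of Steps 2 and 4, the function
\[
G(u_P)+\frac12\sum_\nu\hat\gamma_\nu'(w_P)|w_{C,\nu}|^2-\hat\gamma_0'(w_P)
\]
satisfies the two conditions required of $G'$ up to $O(\la^{-\alpha\ve/200})$, in $C^{m+6}$ of the charts. Lemma \ref{ext} and Proposition \ref{lump}(c) now give $G'$.
\end{proof}

\section{Proof of Theorem \ref{main}: Assembling the solution}

In this section, we superpose the lumps and define the target. Give the $2^{k_0}$ lumps present at $\tau=k_0$ the color $1$, treating them as children born in $[k_0-1,k_0]$. Give each later child the color opposite to that of its parent. For $a=1,2$, let $u_a=(v_a,w_a)$ be the sum of all lumps of color $a$, periodized. Add variables $z_a,z_a'$ in the same space as $w_a$, and put
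\[
u=(u_a,z_a,z_a')_{a=1,2}\qquad\text{with}\quad z_a=z_a'=0 .
\]
The lumps stay at distance $\gtrsim MR_0$ from the boundary of their box. By Proposition \ref{lump}(b), in each box $u$ and $R_0^p\LL u$ agree up to $O(\la^{-K})$ with the values given by the pair in that box. Also
\begin{equation}\label{poly}
|\partial^l_{x,t}u|\le C_l(T-t)^{-C_1l},
\end{equation}
where $C_1$ depends only on the exponents in \eqref{exp}.

\medskip
\noindent\emph{Step 1. Cut-offs in the target.} By the choice of $V$, there is a smooth function $0\le\omega\le1$ of $v$ with the following properties. On a lump of amplitude $1$, $\omega=1$ near the image of $|y|\le4$, and $\omega=0$ near the image of $|y|\ge6$. For any amplitude, $\omega=0$ near the image of $|y|\ge R_1$, and near $0$.

Next, $v$ determines $(y,\tau\bmod1)$. It also distinguishes a parent ($\theta_2\approx0$) from a child before $k+0.3$ ($\theta_2\approx-1$). Hence there are smooth functions $\chi',\chi''$ of $v$, with values in $[0,1]$, such that:
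\begin{itemize}
\item $\chi''=1$ near $\operatorname{supp}\chi'$, and both vanish near $0$ and near the image of every child;
\item on a parent, $\chi'=1$ near $\bar B_{1/2}\times[k+0.1,k+0.22]$, and $\chi''$ is supported in a fixed compact subset of $\mathcal B$.
\end{itemize}
Take $G'$ from Proposition \ref{cons} for this subset.

\medskip
\noindent\emph{Step 2. The constraints.} Put
\[
G^\sharp(u_1,u_2)=(1-\chi''(u_1))G(u_1)+\chi''(u_1)G'(u_1,u_2).
\]
Let $\mathbf d=\nabla_wG/|\nabla_wG|$, cut off where $|\nabla_wG|<c/2$, and let $z_1^\perp=z_1-(z_1\cdot\mathbf d(u_1))\mathbf d(u_1)$. Define
\[
\mathbf G_1=(1-\chi'(u_2))\Big[(1-\omega(u_1))w_1+\omega(u_1)\big(G^\sharp(u_1,u_2)\mathbf d(u_1)+z_1^\perp\big)\Big]+\chi'(u_2)z_1' .
\]
Define $\mathbf G_2$ by exchanging the colors, and let $\mathbf G=(\mathbf G_1,\mathbf G_2)$.

\medskip
\noindent\textbf{Claim.} \emph{Along each pair, $\mathbf G=0$, $D\mathbf G$ is uniformly surjective, and $\LL(U_P,U_C)$ lies within $O(\la^{-K})$ of the row space of $D\mathbf G$.}

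\medskip
First consider the bracket for a single lump, at a point where $\chi''=0$ and $Q[U]=O(\la^{-K})$. Assume that either $\omega=0$ nearby or Proposition \ref{cons} applies. Then the bracket vanishes, and its differential is
\[
(1-\omega)\,dw+\omega(\mathbf d\,dG+dz^\perp).
\]
If $\omega=1$, its rows span $\nabla G$ and the directions $z^\perp$. If $\omega<1$, then $|y|>4$, so $\LL v=O(\la^{-K})$; this settles the case $\omega=0$. If $0<\omega<1$, then $\nabla G$ and $\LL U$ are positive multiples of $(0,\mathbf d)$ up to $O(\la^{-K})$, and so is the $\mathbf d$-component of the differential. In each case the differential is uniformly surjective, and $\LL U$ is within $O(\la^{-K})$ of its row space. This proves the Claim where $\chi''(U_P)=0$.

Now let $\chi''=\chi''(U_P)>0$, and let the parent have color $1$. Then $\mathbf G_1=G^\sharp\mathbf d+z_1^\perp$. If $\chi''<1$, we are outside the birth region. So Proposition \ref{cons} gives in all cases
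\[
G^\sharp=0,\qquad\mathfrak m\nabla G^\sharp=(\LL U_P,\chi''\LL U_C)+O(\mathfrak m\la^{-K}).
\]
The factor $\mathfrak m$ is a fixed power of $\la$ at most, and we absorb it by increasing $K$.

Where $\chi'(U_P)=1$, we have $\mathbf G_2=0$, $D\mathbf G_2=dz_2'$ and $\chi''=1$. Where $\chi'(U_P)<1$, the child has not yet appeared, or $\tau>k+0.22$, or its own coordinate satisfies $|y|\ge R_1$. The single-lump case then applies to its bracket. The remaining force $(1-\chi'')\LL U_C$ occurs only where $\chi'=0$, and there $\mathbf G_2$ equals that bracket. Finally, $\partial_{u_1}\mathbf G_2=0$ along the pair, so $D\mathbf G$ is block triangular with uniformly surjective diagonal blocks. This proves the Claim.

\medskip
\noindent\emph{Step 3. Conclusion.} Take $K$ large in terms of $m$ and $C_1$. The Claim and \eqref{poly} are then the hypotheses of Lemma \ref{flat}. After a translation of time, that lemma gives a closed $C^m$ manifold $N$ and a solution $(u,\hat u)$ satisfying (i).

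Every box contains a point where $|u|\ge c$, namely the center of its parent. It also contains points where $u=o(1)$, namely its boundary points. The diameters of the boxes tend to zero, so (ii) holds.

By \eqref{train} and \eqref{orth}, each lump contributes $O(R^{n-p}\Theta)$ to $\int u\cdot Lu$. Hence
\[
E_s(u(t))\lesssim2^kR_0^{n-p}\la^p\simeq\la^{-\ve_1},\qquad\|u(t)\|^2_{L^2}\lesssim M^{-n}.
\]
So $u(t)\to0$ in $H^s$ as $t\uparrow T$. Since $\hat u$ is $C^2$, the solution is continuous in $H^s$. The energy identity holds on both sides of $T$, and hence across $T$. This proves (iii) and completes the proof of Theorem \ref{main}. \qed

\section{Appendix}

In this section, we prove the four lemmas used above. The first is an elementary relative of the approximation theorem of Dipierro--Savin--Valdinoci \cite{DSV}.

\begin{lemma}\label{free}
Let $B$ be a ball and $Y\subset\R^n$ a compact set. For either sign there is a balanced vector-valued $f\in C_c^\infty(B)$ such that $V=L^{\pm1}f$ is injective on $Y$, and $V,\partial_1V,\dots,\partial_nV$ are linearly independent at every point of $Y$.
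\end{lemma}

\begin{proof}
Suppose a distribution $\Phi$ with finite support annihilates $L^{\pm1}f$ for all balanced scalar $f\in C_c^\infty(B)$. Then $L^{\pm1}\Phi$ is a polynomial on $B$. It is analytic on the connected set $\R^n\setminus\operatorname{supp}\Phi$ and tends to zero at infinity, so it vanishes on this set. Thus $|\xi|^{\pm p}\hat\Phi$ and $\hat\Phi$ are both entire. Since $p$ is not an integer, $\Phi=0$. So the $1$-jets of $L^{\pm1}f$ at any two points can be prescribed, and the lemma follows by compactness.
\end{proof}

\begin{lemma}\label{snow}
Let $Y\subset\R^d$ be compact. There are smooth maps $\mathcal S_h:\R^d\to\R^{d'}$, $0<h\le1$, and a map $\mathcal P\in C^{m+10}(\R^{d'},\R^d)$ such that, for $\gamma\in Y$,
\[
|\partial^l\mathcal S_h(\gamma)|\le C_lh^{-l}\quad(l\ge0),\qquad|\mathcal P(\mathcal S_h\gamma)-\gamma|+\sum_{l=1}^{m+10}|D^l\mathcal P(\mathcal S_h\gamma)|\le Ch^{1/2}.
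\]
\end{lemma}

\begin{proof}
Let $\theta=1/(2m+22)$. Assouad's theorem \cite{As} gives $\mathcal S:\R^d\to\R^{d'}$ with $|\mathcal S\gamma-\mathcal S\tilde\gamma|\simeq|\gamma-\tilde\gamma|^\theta$. On $\mathcal S(Y)$ consider the jets with value $\mathcal S^{-1}$ and all derivatives zero. They satisfy the hypotheses of Whitney's extension theorem \cite{Wh34} of order $2m+21$. Let $\mathcal P$ be the extension, and let $\mathcal S_h$ be the mollification of $\mathcal S$ at scale $h$. Since $|\mathcal S_h-\mathcal S|\lesssim h^\theta$, Taylor's formula gives the result.
\end{proof}

\begin{lemma}\label{ext}
Let $\mathcal X$ be a manifold, and let $U,\mathcal V:\mathcal X\to\R^\ell$, $\varpi:\mathcal X\to(0,1]$ and $\chi:\mathcal X\to[0,1]$ be smooth. Assume that $\operatorname{supp}\chi\cap\{\varpi\ge c\}$ is compact for each $c>0$. Let $G_0\in C^{l+1}(\R^\ell)$ and $a\ge l\ge1$. Suppose every $z$ near $\operatorname{supp}\chi$ is the center of a chart of fixed radius such that, uniformly in $z$:
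\begin{enumerate}
\item[(a)] $U$, $\chi$ and $\log(\varpi/\varpi(z))$ are bounded in $C^{l+2}$;
\item[(b)] if $z'\in\mathcal X$ and $|U(z')-U(z)|\le c\varpi(z)$, then $z'$ lies in the chart, at distance $\lesssim|U(z')-U(z)|$ from $z$;
\item[(c)] $G_0(U)$ and $\nabla G_0(U)-\mathcal V$ are $O(\varpi(z)^{2a})$ in $C^l$.
\end{enumerate}
Then there is $G\in C^l(\R^\ell)$ such that, in the interior of $\{\chi=1\}$,
\[
G(U)=0,\qquad\nabla G(U)=\mathcal V-(dU)^\dagger(dU\cdot\mathcal V).
\]
Every point where the $l$-jet of $G-G_0$ is nonzero lies within $c\varpi(z)$ of some $U(z)$, and the jet is $O(\varpi(z)^a)$ there. Here $c$ can be taken arbitrarily small.
\end{lemma}

\begin{proof}
By (b), $U$ is a uniform immersion in the charts. Consider the map $(z,\mathsf n)\mapsto U(z)+\mathsf n$, where $\mathsf n\perp dU(z)$ and $|\mathsf n|<c\varpi(z)$. For small $c$ it is a local diffeomorphism whose inverse is uniformly bounded in $C^l$. It is also injective. Indeed, if two images agree and $\varpi(z')\le\varpi(z)$, then (b) puts $z'$ in a small part of the chart at $z$. On its image define
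\[
G-G_0=\chi(z)\,\one_{1/4,1/2}\Big(\frac{\mathsf n}{c\varpi(z)}\Big)\Big[-G_0(U(z))+\big(\mathcal V-\nabla G_0(U)\big)(z)\cdot\mathsf n\Big],
\]
and put $G=G_0$ elsewhere. The derivatives of order at most $l$ of this expression are $O(\varpi^{2a-l})$. Its support can approach the boundary of the image only as $\varpi\to0$. Hence $G\in C^l$. Where $\chi=1$, $G$ vanishes along $U$ and its normal gradient is the normal part of $\mathcal V$.
\end{proof}

The last lemma removes errors that vanish to high order at the singular time.

\begin{lemma}\label{flat}
For every $m$ and $C_1$ there is $K'$ with the following property. Let $u$ be smooth on $\T^n\times[0,T)$ and satisfy \eqref{poly}, and put $u=0$ for $t\ge T$. Let $\mathbf G\in C^{m+3}$, with $\mathbf G(0)=0$ and $D\mathbf G(u)$ uniformly surjective. Suppose that $\mathbf G(u)$ and the projection of $\LL u$ onto $\ker D\mathbf G(u)$ are $O((T-t)^{K'})$.

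Then there are $t_0<T$, a $C^2$ map $\hat u$ on $\T^n\times[t_0,T+1]$ that is smooth for $t\ne T$, and a closed $C^m$ manifold $N$, such that $(u,\hat u)$ takes values in $N$ and solves \eqref{flow} for $t\ne T$.
\end{lemma}

\begin{proof}
Write $g=\mathbf G(u)$ and $\LL u=D\mathbf G(u)^T\mathsf m+f_0$, with $f_0\in\ker D\mathbf G(u)$. Then $Q[u]=\mathsf m\cdot dg+f_0\cdot du$. We interpolate between the hypothesis and \eqref{poly}. If $K'$ is large, then $g$ in $C^{m+2}$, $f_0$ in $C^{m+1}$ and $Q[u]$ in $C^{m+n+5}$ vanish at $t=T$ to any prescribed order.

The map $\mathsf b_0=e^{-t}(e^{\ii x_1},\dots,e^{\ii x_n})$ embeds space-time and satisfies $\LL\mathsf b_0=0$. Let $\RR$ be $Q[u]$ multiplied by a cut-off in time that equals $1$ for $t\ge t_0$. It is small in $H^{m+n+5}$ if $t_0$ is close to $T$. Since $p\ge1$, Duhamel's operator $\LL^{-1}$ gains one space-time derivative in the Sobolev scale. The contraction principle therefore solves
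\[
f=-(d\mathsf b)^\dagger\RR,\qquad\mathsf b=\mathsf b_0+\LL^{-1}f .
\]
The map $\mathsf b$ is a $C^{m+2}$ embedding, and $Q[\mathsf b]=-Q[u]$ for $t\ge t_0$. It is smooth for $t<T$ by difference quotients, since the highest derivative on the right always has the same small coefficient. It is smooth for $t>T$ because $f=0$ there.

Let $\pi$ be a $C^{m+2}$ left inverse of $\mathsf b$ near its image. Put $f_1=\LL\mathsf b+D(g\circ\pi)(\mathsf b)^T\mathsf m$. Then
\begin{equation}\label{compat}
f_0\cdot du+f_1\cdot d\mathsf b=Q[u]+Q[\mathsf b]=0 .
\end{equation}
In the variables $(U,\mathsf B,\varsigma)$, with $\varsigma\in\mathbb C$ and $z=\pi(\mathsf B)$, consider the $C^m$ equations
\[
\mathbf G(U)-g(z)=0,\qquad\tfrac12(|\varsigma|^2-1)+f_0(z)\cdot(U-u(z))+f_1(z)\cdot(\mathsf B-\mathsf b(z))=0 .
\]
They hold along $(u,\mathsf b,e^{\ii x_1})$. By \eqref{compat}, their differentials there are $(D\mathbf G,-D(g\circ\pi),0)$ and $(f_0,f_1,e^{\ii x_1})$, which are uniformly independent. The combination with coefficients $\mathsf m$ and $1$ equals $\LL(u,\mathsf b,e^{\ii x_1})$.

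So $(u,\mathsf b,e^{\ii x_1})$ solves \eqref{flow} into the regular part $N_0$ of the zero set, and its image has compact closure in $N_0$. Using a compatible smooth structure on $N_0$, choose a compactly supported $\varphi\ge0$ that equals $2$ near this closure, and a regular value $c\in(0,2)$ of $\varphi$. Then $N=\{(P,r)\in N_0\times\R:r^2=\varphi(P)-c\}$ is a closed $C^m$ manifold, and $\hat u=(\mathsf b,e^{\ii x_1},\sqrt{2-c})$ has the required properties.
\end{proof}

\begin{thebibliography}{99}
\bibitem{As} P. Assouad, Plongements lipschitziens dans $\R^n$, Bull. Soc. Math. France 111 (1983).
\bibitem{Bo} M. E. Bogovskii, Solution of the first boundary value problem for the equation of continuity of an incompressible medium, Soviet Math. Dokl. 20 (1979).
\bibitem{CLL} Y. Chen, J. Li, F.-H. Lin, Partial regularity for weak heat flows into spheres, Comm. Pure Appl. Math. 48 (1995).
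\bibitem{CS} Y. Chen, M. Struwe, Existence and partial regularity results for the heat flow for harmonic maps, Math. Z. 201 (1989).
\bibitem{Cheng} X. Cheng, Estimate of the singular set of the evolution problem for harmonic maps, J. Differential Geom. 34 (1991).
\bibitem{DSV} S. Dipierro, O. Savin, E. Valdinoci, All functions are locally $s$-harmonic up to a small error, J. Eur. Math. Soc. 19 (2017).
\bibitem{DHSW} H. Du, T. Huang, A. Schikorra, C. Wang, Partial regularity of heat flow of fractional harmonic maps to spheres, arXiv:2610.29191.
\bibitem{ES} J. Eells, J. H. Sampson, Harmonic mappings of Riemannian manifolds, Amer. J. Math. 86 (1964).
\bibitem{Fe} M. Feldman, Partial regularity for harmonic maps of evolution into spheres, Comm. Partial Differential Equations 19 (1994).
\bibitem{HSSW} A. Hyder, A. Segatti, Y. Sire, C. Wang, Partial regularity of the heat flow of half-harmonic maps and applications to harmonic maps with free boundary, arXiv:2111.14171.
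\bibitem{JLY} W. Jiang, C. Li, W. Yu, Prescribed singular sets for stationary harmonic maps, arXiv:2609.21443.
\bibitem{KNS} K. Kim, S. Nowak, Y. Sire, Fine regularity of fractional harmonic maps and applications, arXiv:2602.15715.
\bibitem{Nash} J. Nash, The imbedding problem for Riemannian manifolds, Ann. of Math. 63 (1956).
\bibitem{SSW} A. Schikorra, Y. Sire, C. Wang, Weak solutions of geometric flows associated to integro-differential harmonic maps, Manuscripta Math. 153 (2017).
\bibitem{SWWZ} Y. Sire, J. Wei, K. Wu, Y. Zheng, Global existence for the half-harmonic map flow from $\R$ into $\mathbb S^1$, arXiv:2612.37117.
\bibitem{St88} M. Struwe, On the evolution of harmonic maps in higher dimensions, J. Differential Geom. 28 (1988).
\bibitem{St24} M. Struwe, Plateau flow or the heat flow for half-harmonic maps, Anal. PDE 17 (2024).
\bibitem{Tao} T. Tao, Finite time blowup for a supercritical defocusing nonlinear wave system, Anal. PDE 9 (2016).
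\bibitem{Ts} R. Tsiamis, Mean curvature flows with prescribed singular sets, arXiv:2604.14139.
\bibitem{We} J. Wettstein, Existence, uniqueness and regularity of the fractional harmonic gradient flow in general target manifolds, arXiv:2109.11458.
\bibitem{Wh34} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. 36 (1934).
\bibitem{Wh35} H. Whitney, A function not constant on a connected set of critical points, Duke Math. J. 1 (1935).
\end{thebibliography}
\end{document}
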